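# Achievability of the Position Error Bound in Wideband Cooperative Networks of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squared position error bound (SPEB) is the standard benchmark for cooperative localization. It is a converse result, and the usual argument for its tightness fixes the network and lets the signal-to-noise ratio (SNR) grow. That argument does not apply to large networks at a given SNR. Here we prove achievability uniformly in the network size. We consider arbitrary well-spread deployments of bounded degree, in two or three dimensions, with anchors along the rim and resolvable direct paths of known gain. For every $\varepsilon>0$ there is an SNR threshold, independent of the network, above which an exactly unbiased estimator has covariance at most $1+\varepsilon$ times the inverse of the equivalent Fisher information matrix. The estimator solves Kirchhoff's equations with random complex conductances drawn from the received waveforms. In contrast, Gaussian range measurements admit no unbiased estimator of finite variance in multihop networks. We also show that the SPEB determines the local minimax risk, and we attain it in extended networks with arbitrarily small anchor density.

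## I. Introduction

A location-aware network consists of anchors, whose positions are known, and agents, whose positions must be inferred from radio signals. When agents also exchange signals with each other, position information can reach nodes that are many hops from every anchor. The central question is how much accuracy survives the trip.

Shen, Wymeersch, and Win [1], building on [2], derived the equivalent Fisher information matrix (EFIM) of such a network from the received waveforms. The resulting SPEB is widely used for network design [3]. Xiong, Wu, Shen, and Win [4] showed that in large lattice and stochastic geometric networks it grows only logarithmically with the reciprocal of the anchor density. These results are lower bounds. They describe the accuracy of a large network only if some estimator comes close to them.

Achievability is understood in other regimes. Least squares attains the bound when the measurements are linear in the positions [5]. Efficient estimators exist for one agent with many range measurements [6]. Semidefinite programming has error guarantees on random geometric graphs of growing degree [7], and hop counts give a vanishing relative error on such graphs at constant average degree [8]. To our knowledge, no estimator was known to match the SPEB, even in order, at fixed SNR and bounded degree when the node positions are arbitrary.

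The difficulty is of the Neyman–Scott type [9], since every agent adds unknowns and only a bounded number of observations. With noise level $\sigma$, nonlinear processing typically leaves a bias of order $\sigma^2$ on each link, and this bias depends on the unknown local geometry. Over $\ell$ hops it can add up to $\sigma^2\ell$, whereas the bound allows an error of order $\sigma\sqrt{\log\ell}$ in the plane. Corrections of finite order only postpone the problem, so we remove the bias exactly.

The main contributions are as follows.

- We construct an *exactly unbiased* estimator whose covariance matrix is within a factor $1+\varepsilon$ of the inverse EFIM, at an SNR that does not depend on the network size.
- We show that the SPEB equals the local minimax risk up to the same factor, so biased estimators cannot improve on it.
- We attain the SPEB in extended networks with sparse anchors, and we show that the logarithmic scaling law holds for the actual estimation error.
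- We show that unbiased localization is impossible if the waveforms are replaced by Gaussian range measurements.

The construction uses several earlier ideas. Describing positions as solutions of a Laplace equation goes back to Tutte [10] and was used for localization in [11]. Our conductances are a smoothed form of the Voronoi weights of [12]. Exact averaging of analytic functions over complex disorder appears in Lloyd's model [13] and in Stefanski's unbiased estimators [14]. Exact sampling from a law with an unknown parameter is in the spirit of the Bernoulli factory [15]. Our variance analysis adapts methods from quantitative stochastic homogenization [16]–[18].

Section II presents the system model. Section III constructs the estimator, Section IV derives scaling laws, and Section V concludes.

*Notation:* For a link $e=(i,j)$ with a fixed orientation, $\nabla_eu=u_i-u_j$. For a family $F=(F_e)$ indexed by links, $\|F\|^2=\sum_e|F_e|^2$. For a random variable $X$, $\|X\|_q=(\mathbb E|X|^q)^{1/q}$. The closed ball with center $x$ and radius $t$ is $B(x,t)$. Positive constants $c,C$ may depend on $\varepsilon$ and on the *model parameters* $d,r_0,R,s,A,T_{\rm ob}$ defined below. They never depend on the network, the deployment, or $\sigma$.

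## II. System Model

### A. Network Model

The nodes lie in $\mathbb R^d$, $d\in\{2,3\}$. The estimator knows the countable graph $\mathcal G$ of line-of-sight links and the positions of the anchors. Fix $r_0>0$ and $R\ge12$.

**Definition 1 (Admissible Deployment).** A family of positions $p=(p_i)$ that agrees with the anchor positions is *admissible* if

- (A1) any two nodes are at least $r_0$ apart;
- (A2) every closed unit ball contains a node;
- (A3) nodes less than $12$ apart are linked, and no link is longer than $R$.

Condition (A2) fixes the unit of length. The agents' positions are deterministic unknowns. We write $x_e=\nabla_ep$ for the vector of link $e$, $\tau_e=|x_e|$ for its length, and $z_e$ for its midpoint. Degrees are bounded, and the hop distance between $i$ and $j$ lies between $|p_i-p_j|/R$ and $|p_i-p_j|+1$.

**Definition 2 (Enclosed Network).** A network is *enclosed* if it has finitely many agents.

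We use no waveform exchanged between two anchors, since such a waveform can be simulated. Anchors that are not linked to an agent may therefore be fictitious. Physically, an enclosed network is a region of agents whose rim is lined with anchors, with any further anchors inside. A square with $N_{\rm a}$ agents needs $O(\sqrt{N_{\rm a}})$ anchors. Section IV removes the rim.

### B. Signal Model

We take the propagation speed to be one. As in [1], link $e$ delivers
$$r_e(t)=\alpha_e\,s(t-\tau_e)+\sum_{l\ge2}\alpha_e^{(l)}s\big(t-\tau_e^{(l)}\big)+\sigma\xi_e(t),\qquad 0\le t\le T_{\rm ob},$$
where the $\xi_e$ are independent standard white Gaussian noises and $\sigma^2=N_0/2$. Waveforms sent in the two directions of a link can be combined into one. We make two assumptions.

- (S1) The pulse $s$ is supported in $[0,T_s]$, and $T_{\rm ob}\ge R+T_s$. For some $m\ge1$, the distributional derivative $s^{(m+1)}$ is a finite measure with an atom at $0$.
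- (S2) The direct gain $\alpha_e\in[1,A]$ is known. The later paths are unknown and satisfy $\tau_e^{(l)}\ge\tau_e+T_s$ and $\sum_{l\ge2}|\alpha_e^{(l)}|\le A$.

Triangular, half-sine, Hann, and B-spline pulses satisfy (S1).

### C. Error Bounds on Position Estimation

For a finite set of agents, the EFIM $J=J(p)$ is given by [1, Theorem 2]:
$$u^{\sf T}Ju=\sum_e\lambda_e\frac{(x_e\cdot\nabla_eu)^2}{\tau_e^2},\qquad \lambda_e=\frac{\alpha_e^2}{\sigma^2}\int s'(t)^2dt=8\pi^2\beta^2\,\mathsf{SNR}_e.\tag{1}$$
Here $u$ ranges over displacements that vanish at the anchors, and $\beta$ is the effective bandwidth. Knowledge of $\alpha_e$ does not change (1), because $\int ss'=0$.

The SPEB $\mathcal P(p_k)$ of agent $k$ is the trace of the $k$th diagonal block of $J^{-1}$. At every interior point of the admissible set, the covariance of an unbiased estimator is at least $J^{-1}$. To cover singular matrices, we read $a^{\sf T}J^{-1}a$ as
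$$\Lambda(a)=\sup_u\,\big(2a\cdot u-u^{\sf T}Ju\big).$$
In an enclosed network $J$ is nonsingular, by the trilateration in Appendix B.

## III. Achievability of the SPEB

### A. Main Result

**Theorem 1.** For every $\varepsilon>0$ there is a $\sigma_0>0$, depending only on $\varepsilon$ and the model parameters, with the following property. For every enclosed network and every $\sigma\le\sigma_0$, there is an estimator $\hat p$ of the agents' positions such that
$$\mathbb E\,\hat p=p,\qquad \operatorname{Cov}(\hat p)\preceq(1+\varepsilon)\,J(p)^{-1}$$
for all admissible deployments $p$ and all later paths. In particular, $\mathbb E|\hat p_k-p_k|^2\le(1+\varepsilon)\mathcal P(p_k)$ for every agent $k$.

**Remark 1.**

- The threshold does not depend on the number of agents, their distance from the anchors, or the placement of the interior anchors.
- The matrix inequality also covers directional errors, relative positions, and averages over groups of agents.
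- After local processing, which involves a bounded number of waveforms per link, the estimator solves $O(\sigma^{-2})$ sparse linear systems.
- The estimator is randomized. Averaging over its internal randomness gives a deterministic estimator with the same guarantees.

We first construct unbiased estimates of the link vectors whose errors are no more correlated than white noise. One least-squares step then makes them efficient.

### B. Link-Level Estimates

We use waveform splitting throughout. Let the shares $\kappa_i>0$ sum to one, and let $\xi_i'$ be independent auxiliary white noises. The *copies*
$$r_e+\sigma\Big(\xi_i'/\sqrt{\kappa_i}-\sum_j\sqrt{\kappa_j}\,\xi_j'\Big)$$
have the same mean as $r_e$ and independent noises of levels $\sigma/\sqrt{\kappa_i}$. Each waveform will be split into a bounded number of copies with fixed shares.

**Lemma 1.** Fix $N$ and let $\sigma\le1$. There is a linear map $f\mapsto Uf$, from smooth real functions on $\mathbb R^N$ to real statistics of the waveforms of $N$ links, such that $U1=1$ and
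$$\mathbb E\,Uf=f(\tau),\qquad \operatorname{Var}(Uf)\le C\sigma^2\|f\|_*^2,\qquad |Uf-f(\tilde\tau)|\le C\sigma^2\|f\|_*\ \text{ a.s.}$$
Here $\tau$ is the vector of the $N$ lengths, $\tilde\tau$ is a statistic that does not depend on $f$, and $\|\cdot\|_*$ is a $C^k$ norm on a cube. The order $k$, the cube, and $C$ depend only on $N$ and the model parameters.

**Lemma 2.** For every $\kappa>0$ and all sufficiently small $\sigma$, a copy of $r_e$ with a fixed share less than one yields an unbiased estimator $\hat y_e$ of $y_e=\tau_e^2/2$ with variance at most $(1+\kappa)\tau_e^2/\lambda_e$.

*Proof:* See Appendix A for both lemmas.

### C. Circuit Interpretation of Localization

The coordinates of the nodes are the potentials of a resistor network whose conductances are determined locally.

**Lemma 3.** There are constants $0<w_-<w_+$ with the following property. For each link $e$ there is a smooth function $w_e(\cdot)$ of the lengths of the links within $C$ hops of $e$, with values in $[w_-,w_+]$, such that
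$$\sum_{j\sim i}w_{ij}(\tau)\,(p_i-p_j)=0\tag{2}$$
at every node of every admissible deployment. These functions depend only on $\mathcal G$, and their derivatives of each order are bounded uniformly.

*Proof:* See Appendix B.

Substituting estimates for the true values $w_e=w_e(\tau)$ would bias the potentials. We use instead that potentials are analytic in the conductances.

Fix a closed disc in the half-plane $\operatorname{Re}\zeta>0$ whose interior contains $[w_-,w_+]$, and let $\Gamma$ be its boundary circle. Let $\omega_e$ be the harmonic measure on $\Gamma$ seen from $w_e$. Then $\int f\,d\omega_e=f(w_e)$ for every $f$ holomorphic near the disc. Although $w_e$ is unknown, we can sample from $\omega_e$ exactly.

**Proposition 1.** Let $\sigma$ be sufficiently small. For any finite set of links, one can compute probability densities $\pi=(\pi_e)$ on $\Gamma$ from the waveforms with the following property. If the $\zeta_e$ are drawn independently from the $\pi_e$, then $\zeta$ has unconditional law $\omega=\bigotimes_e\omega_e$, and
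$$\operatorname{Var}\big(\mathbb E[Z(\zeta)\mid\pi]\big)\le C\sigma^2\operatorname{Var}_\omega Z\qquad\text{for all }Z\in L^2(\omega).$$

*Proof:* See Appendix C.

Fix a node $o$. Let $D_n$ be the set of nodes that are more than $n$ hops from every node at hop distance at least $2n$ from $o$. This set lies between the hop balls of radii $n-1$ and $2n-1$ about $o$.

Let $E_n$ be the set of links that meet $D_n$. Given real boundary values $g$ and conductances $\zeta$ in the disc, let $P(\zeta)$ solve
$$\sum_{j\sim i}\zeta_{ij}(P_i-P_j)=0\quad(i\in D_n),\qquad P_i=g_i\quad(i\notin D_n).\tag{3}$$

**Proposition 2.** Let $\zeta$ have law $\omega$, and put $h=P(w)$. Then $\mathbb EP=h$. Moreover, for every $e\in E_n$ and every deterministic $F$ on $E_n$,
$$\|\nabla_eP\|_2\le C\max_{f\in E_n}\frac{|\nabla_fh|}{(1+|z_f-z_e|)^{c}},\tag{4}$$
$$\operatorname{Var}\Big(\sum_eF_e\nabla_eP\Big)\le C\|F\|^2\max_{f\in E_n}|\nabla_fh|^2.\tag{5}$$

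*Proof:* See Appendix D.

Now draw $\lceil\sigma^{-2}\rceil$ vectors $\zeta$, independently given $\pi$. Solve (3) for each of them and for each coordinate, and let $\hat x_e$ be the real part of the average of $\nabla_eP$. By Proposition 1 and the law of total variance, this averaging multiplies variances by at most $C\sigma^2$.

If $g=p$ outside $D_n$, then $h=p$ by (2). In that case, for every vector-valued $F$,
$$\mathbb E\,\hat x=x,\qquad \mathbb E\Big(\sum_eF_e\cdot(\hat x_e-x_e)\Big)^2\le C\sigma^2\|F\|^2.\tag{6}$$

### D. Efficient Refinement

Consider a finite subnetwork in which every agent is connected to an anchor. Let $x^0,x^1,x^2$ be estimates of its link vectors. Let $\tilde x_e$ be a point of the shell $\{r_0\le|x|\le R\}$ nearest to $x^0_e$, and put
$$\bar x=\tfrac12(x^1+x^2),\qquad \rho_e=\hat y_e-\tfrac12x_e^1\cdot x_e^2,\qquad \nu_e=\sigma^2\lambda_e,\qquad\eta=\sigma^{1/2}.$$
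Define $\hat p$ as the minimizer, over configurations $v$ that agree with the anchors, of
$$\sum_e\frac{\nu_e}{|\tilde x_e|^2}\Big(\tilde x_e\cdot(\nabla_ev-\bar x_e)-\rho_e\Big)^2+\eta\sum_e|\nabla_ev-\bar x_e|^2.\tag{7}$$

**Proposition 3.** Suppose that $x^0,x^1,x^2$ and the $\hat y_e$ of Lemma 2 are mutually independent, and that each $x^i$ satisfies the inequality in (6). Then, for every $a$,
$$\mathbb E\big(a\cdot(\hat p-p)\big)^2\le\big(1+\kappa+C\sigma^{1/4}\big)\Lambda(a),$$
where $\Lambda$ refers to the subnetwork. If $x^1$ and $x^2$ are unbiased, so is $\hat p$.

*Proof:* See Appendix E.

*Proof of Theorem 1:* Choose $n$ so that $D_n$ contains all the agents. The values $g=p$ outside $D_n$ are then known. Apply Lemma 2 with $\kappa=\varepsilon/2$, and use the remaining share of each waveform for three independent runs of Section III-C. Each run satisfies (6). Proposition 3, applied to the links that meet an agent, gives the theorem once $C\sigma_0^{1/4}\le\varepsilon/2$. ∎

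### E. Discussions

*1) Biased Estimators:* The information inequality concerns unbiased estimators only. The SPEB is in fact the limit for all estimators, again uniformly in the network size.

**Corollary 1.** In an enclosed network, let $\mathcal N$ be the set of deployments $p+u$ with $u=0$ at the anchors and $\|\nabla u\|^2\le\sigma$. Suppose that they are all admissible. If $\sigma$ is below a threshold depending only on $\varepsilon$ and the model parameters, then
$$(1-\varepsilon)\,\mathcal P(p_k)\le\inf_{\hat p_k}\ \sup_{p'\in\mathcal N}\ \mathbb E_{p'}|\hat p_k-p'_k|^2\le(1+\varepsilon)\,\mathcal P(p_k).$$
The infimum is over all estimators, and the supremum includes the later paths.

*2) Waveforms Versus Signal Metrics:* It is argued in [1] that limits should be derived from waveforms rather than from ranging models. The two descriptions can have the same EFIM, but they differ in what can be achieved.

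**Proposition 4.** Consider an enclosed network. In each of the following cases, no estimator of $p_k$ with finite variance is unbiased on a nonempty open set of parameters.

1. The links deliver only $\tau_e$ plus independent Gaussian errors of fixed variances, and agent $k$ is not linked to an anchor.
2. The links deliver waveforms, but the direct gains are unknown parameters.

*Proof:* See Appendix F for both statements.

Thus some knowledge of the gains, as in (S2), is necessary for exact unbiasedness.

## IV. Scaling Laws for Large Networks

We first turn the logarithmic law, obtained for the bound in [4], into a statement about the estimation error.

**Corollary 2.** Let $\sigma$ be sufficiently small, and let $p$ be an interior admissible deployment of an enclosed network. If agent $k$ is $\ell$ hops from the nearest anchor, then the smallest mean squared error of an unbiased estimator of $p_k$ is
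$$\Theta\big(\sigma^2\log(1+\ell)\big)\quad\text{for }d=2,\qquad\Theta(\sigma^2)\quad\text{for }d=3.$$
One estimator achieves this for all agents and all deployments.

We next consider extended networks, which have infinitely many agents and no rim of anchors. Let $\mathcal G_n$ be the subnetwork within $n$ hops of agent $k$. The SPEB of $k$ in $\mathcal G_n$ decreases to a limit $\mathcal P_\infty(p_k)$. Let $\ell_n$ be the largest hop distance from a node of $\mathcal G_n$ to its nearest anchor.

**Theorem 2.** For every $\varepsilon>0$ there is a $\sigma_0>0$, depending only on $\varepsilon$ and the model parameters, with the following property. If $\sigma\le\sigma_0$ and $\ell_n=n^{o(1)}$, there are estimators $\hat p_{k,n}$ that use only $\mathcal G_n$ and satisfy
$$\mathbb E\,\hat p_{k,n}\to p_k,\qquad\limsup_{n\to\infty}\mathbb E|\hat p_{k,n}-p_k|^2\le(1+\varepsilon)\,\mathcal P_\infty(p_k)$$
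for every admissible deployment.

*Proof:* See Appendix G for both statements.

**Remark 2.** If each node is independently an anchor with some fixed positive probability, then $\ell_n=O((\log n)^{1/d})$ almost surely, so the theorem applies. The required SNR does not depend on that probability.

## V. Conclusion

Under (A1)–(A3) and (S1)–(S2), the SPEB is the operational limit of cooperative localization. A fixed SNR brings the error within any prescribed factor of the bound, in networks of every size and for every admissible deployment.

We have not optimized the SNR threshold or the constant $12$ in (A3). The results do not cover deployments with holes or agents near a boundary without anchors. It also remains open whether a biased estimator can approach the SPEB uniformly in the network size in the two cases of Proposition 4.

## Appendix A: Proofs of Lemmas 1 and 2

### A. Proof of Lemma 1

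We begin with one link, of length $\tau$ and gain $\alpha$.

*Linear statistics.* The measure $s^{(m+1)}$ has a locally finite convolution inverse $\gamma$ on $[0,\infty)$. Indeed, after weighting by $e^{-bt}$ with $b$ large, the atom at $0$ exceeds the total variation of the rest, so the Neumann series converges. It follows that $(\gamma*s)(t)=t_+^m/m!$.

Let $f$ be smooth and constant on $[t^*,\infty)$, where $t^*\le T_{\rm ob}$. Put
$$k_f(t)=(-1)^{m+1}\!\int f^{(m+1)}(t+u)\,\gamma(du),\qquad Lf=f(t^*)+\frac1\alpha\int_0^{t^*}k_f(t)\,r(t)\,dt.$$
Taylor's formula gives $\int k_f(t)s(t-x)\,dt=f(x)-f(t^*)$ for $x\ge0$. Hence $Lf$ is Gaussian, with a known variance at most $C\sigma^2\|f\|^2_{C^{m+1}[0,t^*]}$. If $t^*\le\tau+T_s$, the later paths do not contribute, and its mean is $f(\tau)$.

*Windows.* Let $t_j=jT_s/3$. We use the *windows* $j=1,2,\dots$, up to the first $j$ with $t_j\ge R$. Let $j^*$ be the first index with $t_{j^*}\ge\tau$, and call the windows $j\le j^*$ *clean*. A clean window has $t_{j+2}\le\tau+T_s$. The estimator does not need to know $j^*$.

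Choose a smooth nondecreasing $b_j$ with $b_j(x)=x$ for $x\le t_{j+1}$ and $b_j(x)=t_{j+2}$ for $x\ge t_{j+2}$. Choose a smooth $\chi_j$ equal to one on $(-\infty,t_j]$ and zero on $[t_{j+1},\infty)$. Define
$$\Phi(\theta)=\sum_j\theta_j\chi_j(\theta_j)\prod_{i<j}\big(1-\chi_i(\theta_i)\big).$$
If $\theta_j=b_j(\tau)$, then $\chi_j(\theta_j)=\chi_j(\tau)$ and $\theta_j\chi_j(\theta_j)=\tau\chi_j(\tau)$. Since $\chi_{j^*}(\tau)=1$, the sum telescopes, and
$$\Phi(\theta)=\tau\quad\text{whenever }\theta_j=b_j(\tau)\text{ for all clean }j.\tag{8}$$
Compose each argument of $\Phi$ with a smooth periodic function that is the identity on $[0,T_{\rm ob}]$. Then $\Phi$ is periodic and (8) still holds.

*Bounded estimates of Fourier modes.* Give each window its own copy of the waveform. For a frequency $k>0$, let $g$ be $\cos(kb_j)$ or $\sin(kb_j)$. Let $M_k=C(1+k)^{m+1}\ge2\|g\|_{C^{m+1}}$ and $f=\arcsin(g/M_k)$.

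A Gaussian variable $X$ satisfies $\mathbb E\sin X=e^{-\operatorname{Var}(X)/2}\sin\mathbb EX$. Thus the statistic $M_ke^{\operatorname{Var}(Lf)/2}\sin(Lf)$ is bounded by $CM_k$, and in a clean window its mean is $g(\tau)$. Combining the two choices of $g$ gives a statistic $B_{j,k}$ with $|B_{j,k}|\le C(1+k)^{m+1}$, whose mean in a clean window is $e^{ikb_j(\tau)}$.

Let $\tilde\theta_j=Lb_j$, with variance $v_j\le C\sigma^2$, and set
$$V_{j,k}=e^{ik\tilde\theta_j}+\big(1-e^{-k^2v_j/2}\big)B_{j,k},\qquad V_{j,0}=1,\qquad V_{j,-k}=\overline{V_{j,k}}.$$
In every window,
$$|V_{j,k}-e^{ik\tilde\theta_j}|\le C\sigma^2(1+|k|)^{m+3}.\tag{9}$$
In a clean window,
$$\mathbb EV_{j,k}=e^{ikb_j(\tau)},\qquad\|V_{j,k}-e^{ikb_j(\tau)}\|_2\le C\sigma(1+|k|)^{m+3}.\tag{10}$$

*Several links.* Let $j$ now run over the windows of all $N$ links. Expand the smooth periodic function $\Psi=f\circ(\Phi,\dots,\Phi)$ as $\sum_{\mathbf k}c_{\mathbf k}\prod_je^{ik_j\theta_j}$, and define
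$$Uf=\sum_{\mathbf k}c_{\mathbf k}\prod_jV_{j,k_j}.$$
If the norm $\|\cdot\|_*$ has sufficiently high order, then $\sum_{\mathbf k}|c_{\mathbf k}|\prod_j(1+|k_j|)^{m+3}\le C\|f\|_*$. By (9), $|Uf-\Psi(\tilde\theta)|\le C\sigma^2\|f\|_*$, which is the almost sure bound.

Finally, replace $V_{j,k}$ by its mean in every clean window. By independence and (10), this preserves $\mathbb EUf$ and changes $Uf$ by at most $C\sigma\|f\|_*$ in $L^2$. The remaining coefficients are the Fourier coefficients of $\Psi$ as a function of the other variables, with the clean variables at their true values. By (8), that function is the constant $f(\tau)$. The modified statistic therefore equals $f(\tau)$, which proves the first two assertions. ∎

### B. Proof of Lemma 2

Fix a small $\kappa'>0$. By approximating $-s'$ in $L^2$, choose a smooth $\varphi$, supported in $[\delta,T_s-\delta]$ for some $\delta>0$, such that
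$$-\int\varphi s'=1,\qquad \int\varphi^2\int(s')^2\le1+\kappa'.$$
The function $\psi(x)=\int\varphi(t)\,(s(t-x)-s(t))\,dt$ is smooth, with $\psi(0)=0$ and $\psi'(0)=1$.

We use one copy $r$ of share $1-\kappa'$, and auxiliary copies of total share $\kappa'/2$. Lemma 1 and clipping give a pilot $\tilde\tau\in[0,R]$ for which $x=\tau-\tilde\tau$ satisfies $\mathbb Ex^2\le C\sigma^2$. Condition on this pilot, and put
$$X=\frac1\alpha\int\varphi(t-\tilde\tau)\,r(t)\,dt-\int\varphi s.$$
Its variance is at most $(1+\kappa')/((1-\kappa')\lambda)$. Its mean is bounded, and equals $\psi(x)$ when $|x|\le\delta$. Thus $|\mathbb EX|\le C|x|$.

Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi(0)=1$, and support in $[-\delta,\delta]$. The function $g(x)=1-\chi(x)\psi(x)/x$ is smooth and vanishes at $0$. Lemma 1 gives conditionally independent unbiased estimates $\hat\chi,\hat x,\hat g$ of $\chi(x),x,g(x)$, each with variance at most $C\sigma^2$. The statistic
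$$\hat\tau=\tilde\tau+\hat\chi X+\hat x\hat g$$
has conditional mean $\tilde\tau+\chi(x)\psi(x)+xg(x)=\tau$. Its conditional variance is at most $\operatorname{Var}X+C\sigma^2x^2+C\sigma^4$. Hence $\operatorname{Var}\hat\tau\le\operatorname{Var}X+C\sigma^4$.

Take two further independent unbiased estimates $\tau_1,\tau_2$ from Lemma 1, and let $\hat y=\frac12\big(\hat\tau(\tau_1+\tau_2)-\tau_1\tau_2\big)$. Expanding about $\tau$ shows that $\mathbb E\hat y=\tau^2/2$ and $\operatorname{Var}\hat y\le\tau^2\operatorname{Var}\hat\tau+C\sigma^4$. Choose first $\kappa'$ and then $\sigma$ small. ∎

## Appendix B: Proof of Lemma 3

*Nonnegative weights.* Let $\varrho$ be a smooth probability density that is positive exactly on $(0,35)$. Put $\bar F(t)=\int_t^\infty\varrho$ and $a_i(x)=|x-p_i|^2$, and define
$$\phi_i(x)=\int\varrho(t-a_i)\prod_{k\ne i}\bar F(t-a_k)\,dt,$$
$$c_{ij}(x)=\int\varrho(t-a_i)\,\varrho(t-a_j)\prod_{k\ne i,j}\bar F(t-a_k)\,dt.$$
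By (A2), the integrands vanish unless $t<35+\min_ka_k\le36$. Thus only nodes at distance less than $6$ from $x$ matter. In particular, $\phi_i$ has compact support, and $c_{ij}=0$ unless $i$ and $j$ are linked.

We have $\partial\phi_i/\partial a_j=c_{ij}$ for $j\ne i$, and $\phi_i$ is unchanged when a constant is added to all the $a_k$. The gradient of $\phi_i$ in $x$ is therefore $2\sum_jc_{ij}(x)(p_i-p_j)$. Its integral vanishes, so the symmetric weights $w^0_{ij}=\int c_{ij}\,dx\in[0,C]$ satisfy (2).

Call a link *short* if its length is at most $9$. For a short link, restrict the integrals to $t\in[30,31]$ and to $x$ within $1/2$ of the midpoint. There $a_i,a_j\le25$, and by (A1) only boundedly many factors $\bar F$ differ from one. Hence $w_{ij}^0\ge c$ on short links.

*Trilateration.* Fix a link $e$. Let $H$ be the subgraph within $C$ hops of $e$, with $C$ so large that $H$ contains all nodes of $B(z_e,2R)$ in every admissible deployment. Consider the placements of $H$ that satisfy (A1) and (A3) on $H$, and (A2) inside $B(z_e,2R)$. Their length vectors form a compact set. Fix one such placement, with length vector $\tau^\circ$.

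The nodes in a ball of radius $3$ inside $B(z_e,2R)$ affinely span $\mathbb R^d$, because such a ball contains a closed unit ball disjoint from any given hyperplane. The nodes in a ball of radius $4$ are pairwise linked. Move a ball of radius $4$ in unit steps. Each new node is then joined, by links of length at most $8$, to $d+1$ affinely independent nodes that were reached earlier.

Successive trilateration thus gives the positions of the endpoints of $e$ and of all their neighbors, up to a common isometry, as smooth functions of the link lengths. The same formulas hold for every placement of $H$ whose length vector is near $\tau^\circ$, and there they use only short links.

This has two consequences near $\tau^\circ$. First, $w_e^0$ is a smooth function of the lengths, because it is a smooth, isometry-invariant function of these positions. Second, $\tau_e^2$ is a smooth function of the squared lengths of short links. Let $\mathbf v_f$ be the gradient of $\tau_f^2/2$ with respect to all positions. Differentiating the second relation gives
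$$\mathbf v_e=\sum_{f\ \rm short}\gamma_{ef}(\tau)\,\mathbf v_f.\tag{11}$$

A finite partition of unity in the space of length vectors now gives smooth, compactly supported functions $w_e^0(\cdot)$ and $\gamma_{ef}(\cdot)$. At every admissible deployment the first has the correct value, the second vanishes unless $f$ is short, and (11) holds. There are finitely many pairs $(H,e)$ up to isomorphism, so all bounds are uniform.

*Positive weights.* Equation (2) says that $\sum_fw_f\mathbf v_f=0$. By (11), it holds for
$$w_f=w_f^0+\eta_0\Big(1-\sum_e\gamma_{ef}\Big).$$
For a small constant $\eta_0>0$, these weights lie in a fixed compact subinterval of $(0,\infty)$ at all admissible deployments. Compose them with a smooth map that is the identity on this interval and takes values in a slightly larger interval $[w_-,w_+]$. ∎

## Appendix C: Proof of Proposition 1

Let $\Pi(w,\zeta)$ be the Poisson kernel of the disc, relative to the uniform distribution on $\Gamma$. On $[w_-,w_+]\times\Gamma$ it is smooth and bounded between positive constants. Using separate copies of the waveforms for each $e$, set
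$$\pi_e(\zeta)=U\big[\Pi(w_e(\cdot),\zeta)\big].$$
This function integrates to one, because $U$ is linear and $U1=1$. For small $\sigma$ it is positive, by the almost sure bound in Lemma 1. Its mean is $\Pi(w_e,\zeta)$. The $\pi_e$ are independent, so $\zeta$ has law $\omega$.

If $\int f\,d\omega_e=0$, the Cauchy–Schwarz inequality and Lemma 1 give
$$\mathbb E\Big|\int f\pi_e\Big|^2=\mathbb E\Big|\int f\,\big(\pi_e-\Pi(w_e,\cdot)\big)\Big|^2\le C\sigma^2\int|f|^2d\omega_e.$$
This bound on the maximal correlation tensorizes [19]. Explicitly, let $Z=\sum_SZ_S$ be the Hoeffding decomposition under $\omega$. The variables $\mathbb E[Z_S\mid\pi]$ are orthogonal. Applying the bound one coordinate at a time shows that their second moments are at most $(C\sigma^2)^{|S|}\|Z_S\|_2^2$. Take $C\sigma^2\le1$ and sum over nonempty $S$. ∎

## Appendix D: Proof of Proposition 2

Write $D=D_n$. Since $\operatorname{Re}\zeta_e\ge c$, system (3) has a unique solution, which is holomorphic in $\zeta$. Poisson's formula in each variable gives $\mathbb EP=P(w)=h$.

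The rest of the proof follows the scheme of [16]–[18]. Our medium is not stationary, and the identity $\mathbb EP=h$ takes the place of stationarity.

For a field $F$ on $E_n$, let $u$ vanish outside $D$ and satisfy
$$\sum_e\zeta_e\nabla_eu\,\nabla_ev=\sum_eF_e\nabla_ev\quad\text{for all }v\text{ vanishing outside }D.\tag{12}$$
Write $\nabla u=\mathcal KF$. The matrix $\mathcal K$ is symmetric and has norm at most $C$. For $S\subset\mathbb R^d$, put $\|F\|_S^2=\sum_{z_e\in S}|F_e|^2$.

### A. Geometry

For every $j\notin D$ and $t\ge1$,
$$B(p_j,t)\text{ contains at least }ct^d\text{ nodes outside }D.\tag{13}$$
Indeed, $j$ lies in a hop ball of radius $n$ that is disjoint from $D$. For each integer $r\le n$, moving from $j$ toward the center of that ball gives a hop ball of radius $r$ inside it and within $2r$ hops of $j$. This proves (13) for $t\le Cn$. For larger $t$ it follows from $|D|\le Cn^d$.

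Let $t\ge t_0$, where $t_0$ is a large constant. Let $\bar u$ be the average of $u$ over the nodes of $B(x,t)$. Then
$$\Big(t^{-d}\!\!\sum_{p_i\in B(x,t)}\!\!|u_i-\bar u|^2\Big)^{1/2}\le Ct\,\Big(t^{-d}\!\!\sum_{z_e\in B(x,2t)}\!\!|\nabla_eu|^{3/2}\Big)^{2/3}.\tag{14}$$
For fixed $K\ge5$ and $\mathcal A=\{y:2t\le|y-x|\le Kt\}$, we also have
$$\min_b\sum_{p_i\in\mathcal A}|u_i-b|^2\le Ct^2\,\|\nabla u\|^2_{B(x,2Kt)\setminus B(x,t)}.\tag{15}$$
To obtain these inequalities, interpolate $u$ with a Lipschitz partition of unity subordinate to the balls $B(p_i,2)$. The gradient of the interpolant, and its difference from $u_i$ near $p_i$, are bounded by the nearby link differences. Then apply the Euclidean Sobolev–Poincaré inequality on a ball and the Poincaré inequality on an annulus. Inequality (14) also holds for Hilbert-space-valued $u$, since its proof by Riesz potentials is unchanged.

### B. Energy Decay

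We claim that, for a suitable constant $K$, the solution of (12) satisfies
$$\|\nabla u\|^2_{B(x,t)}\le\frac C{t^2}\min_b\sum_{p_i\in\mathcal A}|u_i-b|^2+C\|F\|^2_{B(x,Kt)}.\tag{16}$$
Let $\chi$ be a $1/t$-Lipschitz cutoff equal to one on $B(x,3t)$ and zero outside $B(x,4t)$. If all nodes of $B(x,4t)$ lie in $D$, test (12) with $v=\chi^2\,\overline{(u-b)}$, take real parts, and use Young's inequality.

Otherwise, do the same with $b=0$. By (13), if $K$ is large, $u$ vanishes on a fixed fraction of the nodes of $\mathcal A$. Then $\sum_{\mathcal A}|u_i|^2\le C\sum_{\mathcal A}|u_i-b|^2$ for every $b$, and (16) follows again.

Insert (15) into (16) and add a multiple of the left side to both sides. This gives
$$\|\nabla u\|^2_{B(x,t)}\le\vartheta\|\nabla u\|^2_{B(x,2Kt)}+C\|F\|^2_{B(x,Kt)}$$
with $\vartheta<1$. Iteration yields a constant $\mu\in(0,1]$ such that
$$\|\nabla u\|_{B(x,t)}\le C(t/T)^\mu\|\nabla u\|_{B(x,T)}+C\|F\|_{B(x,T)},\qquad t_0\le t\le T.\tag{17}$$
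Apply (17) to fields that vanish on $B(x,T)$, and use the symmetry of $\mathcal K$. We obtain
$$\|\mathcal KF\|_{B(x,T)^c}\le C(t/T)^\mu\|F\|\quad\text{if }F\text{ is supported in }B(x,t).\tag{18}$$

### C. Higher Integrability

We use Gehring's lemma in the following form, which follows from [20, Ch. V] on balls exhausting $\mathbb R^d$. Suppose that nonnegative $G,f\in L^2(\mathbb R^d)$ satisfy
$$\operatorname{avg}_BG^2\le C\big(\operatorname{avg}_{K'B}G^{3/2}\big)^{4/3}+C\operatorname{avg}_{K'B}f^2$$
for all balls $B$. Then $\int G^a\le C'\int f^a$, where $a>2$ and $C'$ depend only on $C$, $K'$, and $d$.

On each unit lattice cube, let $G$ and $f$ be the sums of $|\nabla_eu|$ and of $|F_e|$ over the midpoints in that cube. The hypothesis holds on large balls by (14) and (16). It holds on balls of bounded radius because $G$ is constant on unit cubes. Thus $\mathcal K$ is bounded on $\ell^a$, uniformly in $\zeta$. Acting on random fields, it is therefore bounded on $\ell^a(L^a(\omega))$.

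Next take expectations in (16), and use the $L^2(\omega)$-valued form of (14). The same argument shows that $\mathcal K$ is bounded on $\ell^a(L^2(\omega))$. By symmetry it is bounded on $\ell^{a'}(L^2(\omega))$, where $1/a+1/a'=1$.

Riesz–Thorin interpolation for mixed norms [21], halfway between $\ell^a(L^a)$ and $\ell^{a'}(L^2)$, now gives
$$\sum_e\|(\mathcal KF)_e\|_{b}^2\le C\|F\|^2,\qquad \frac1{b}=\frac1{2a}+\frac14<\frac12,\tag{19}$$
for deterministic $F$.

### D. Sensitivity

Suppose that $\zeta'$ differs from $\zeta$ only on the link $e$, and let $P'=P(\zeta')$. Subtracting the two systems gives
$$\nabla(P'-P)=-(\zeta'_e-\zeta_e)\,(\nabla_eP')\,\mathcal K\mathbf 1_e.$$
Exchanging $\zeta$ and $\zeta'$ shows that $|\nabla_eP'|\le C|\nabla_eP|$. Hence $Z=\sum_fF_f\nabla_fP$ changes by at most $\Delta_e=C|(\mathcal KF)_e|\,|\nabla_eP|$.

We use the moment form of the Efron–Stein inequality [22, Theorem 2]. If $Z$ is a function of independent variables, and replacing variable $e$ changes $Z$ by at most $\Delta_e$, then $\|Z-\mathbb EZ\|_q\le C_q\|(\sum_e\Delta_e^2)^{1/2}\|_q$ for $q\ge2$. Therefore
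$$\Big\|\sum_eF_e\nabla_e(P-h)\Big\|_q\le C_q\Big\|\Big(\sum_e|(\mathcal KF)_e|^2|\nabla_eP|^2\Big)^{1/2}\Big\|_q.\tag{20}$$

### E. Moments of the Gradient

Fix $q\ge\max\{4d/\mu,\,2b/(b-2)\}$ and a link $e_0$. Let $T$ be a large constant, to be chosen, and put $W(x)=(1+|x-z_{e_0}|/T)^{\mu/4}$. By scaling $g$, we may assume that $|\nabla_eh|\le W(z_e)$ on $E_n$. The centered function $u=P-h$ solves (12) with source $-(\zeta-w)\nabla h$. Define the finite quantities
$$Q=\max_{e\in E_n}\frac{\|\nabla_eP\|_q}{W(z_e)},\qquad S=\sup_x\frac{\big\|\,\|\nabla u\|_{B(x,T)}\big\|_q}{T^{d/2}\,W(x)}.$$
The constants in the next three steps do not depend on $T$.

*Step 1.* Let $F$ be deterministic and supported in $B(x,4KT)$. Split the right side of (20) into this ball and the dyadic annuli around it. On the $j$th annulus, $\mathcal KF$ has norm at most $C2^{-j\mu}\|F\|$ by (18). The maximum of $|\nabla_eP|$ there has $L^q$ norm at most $C(2^jT)^{d/q}2^{j\mu/4}W(x)Q$. The series converges, and
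$$\Big\|\sum_eF_e\nabla_eu\Big\|_q\le C\,T^{d/q}\,W(x)\,Q\,\|F\|.\tag{21}$$

*Step 2.* Cover $B(x,KT)$ by $O(\delta^{-d})$ balls of radius $\delta T\ge t_0$ with bounded overlap. Let $\bar u_1,\bar u_2,\dots$ be the averages of $u$ over them. By (16), and by (14) on each small ball,
$$\|\nabla u\|_{B(x,T)}\le C\delta\|\nabla u\|_{B(x,2KT)}+CT^{d/2-1}\max_j|\bar u_j-\bar u_1|+CT^{d/2}W(x).$$
By (14), the linear functional $u\mapsto\bar u_j-\bar u_1$ is bounded by $C_\delta T^{1-d/2}\|\nabla u\|_{B(x,4KT)}$. It can therefore be written as $\sum_eF_e\nabla_eu$, with $F$ as in Step 1 and $\|F\|\le C_\delta T^{1-d/2}$.

Cover $B(x,2KT)$ by boundedly many balls of radius $T$, and apply (21). This gives
$$S\le C\delta S+C_\delta T^{d/q-d/2}Q+C.$$
Fix $\delta$ with $C\delta\le1/2$. Then $S\le C+CT^{d/q-d/2}Q$.

*Step 3.* Inequality (17), with $x=z_e$ and $t=t_0$, gives
$$Q\le CT^{d/2}+CT^{d/2-\mu}S\le CT^{d/2}+CT^{d/q-\mu}Q.$$
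Since $d/q<\mu$, we can choose $T$ so that the last coefficient is at most $1/2$. Then $Q\le C$. This proves (4), with the $L^q$ norm on the left and the exponent $c=\mu/4$.

Finally, apply (20) with exponent two, followed by Hölder's inequality:
$$\operatorname{Var}\Big(\sum_eF_e\nabla_eP\Big)\le C\sum_e\|(\mathcal KF)_e\|_b^2\,\|\nabla_eP\|_q^2.$$
Together with (19) and the $L^q$ form of (4), this proves (5). ∎

## Appendix E: Proof of Proposition 3

Given $a$, let $\tilde u$ vanish at the anchors and satisfy
$$\sum_e\big(B_e\tilde x_e+\eta\nabla_e\tilde u\big)\cdot\nabla_ev=a\cdot v,\qquad B_e=\frac{\nu_e\,\tilde x_e\cdot\nabla_e\tilde u}{|\tilde x_e|^2},\tag{22}$$
for all $v$ that vanish at the anchors. Put $F_e=\eta\nabla_e\tilde u+B_e(\tilde x_e-x_e)$ and $\delta^i=x^i-x$.

Take $v=\hat p-p$ in (22), and test the normal equations of (7) with $\tilde u$. Since $\rho_e=\hat y_e-y_e-\frac12x_e\cdot(\delta_e^1+\delta_e^2)-\frac12\delta_e^1\cdot\delta_e^2$, we obtain the exact identity
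$$a\cdot(\hat p-p)=\sum_eB_e(\hat y_e-y_e)+\frac12\sum_eF_e\cdot(\delta^1_e+\delta^2_e)-\frac12\sum_eB_e\,\delta_e^1\cdot\delta_e^2.\tag{23}$$
The coefficients $B$ and $F$ are bounded functions of $x^0$. If $\delta^1$ and $\delta^2$ are centered, all three terms have mean zero.

For the second moment, assume that $M^2=\Lambda(a)/\sigma^2$ is finite. Let $u$ and $B^0$ be the deterministic solution of (22) with $x$ in place of $\tilde x$. Testing with $u$ gives
$$\sum_e\frac{\tau_e^2(B_e^0)^2}{\nu_e}+\eta\|\nabla u\|^2=a\cdot u=\sup_v\big(2a\cdot v-\sigma^2v^{\sf T}Jv-\eta\|\nabla v\|^2\big)\le M^2.$$

We have $c\le\nu_e\le C$, $|\tilde x_e-x_e|\le2R$, and $\mathbb E|\tilde x_e-x_e|^2\le C\sigma^2$. Subtracting the two versions of (22) and testing with $\tilde u-u$ gives
$$\eta^2\|\nabla(\tilde u-u)\|^2\le C\sum_e|\tilde x_e-x_e|^2|\nabla_eu|^2.$$
The right side has mean at most $C\sigma^2M^2/\eta$. With $\eta=\sigma^{1/2}$, it follows that
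$$\mathbb E\|B-B^0\|^2\le C\sigma^2\eta^{-3}M^2=C\sigma^{1/2}M^2,$$
$$\mathbb E\|F\|^2\le C(\eta+\sigma^2\eta^{-3})M^2\le C\sigma^{1/2}M^2.$$

Now condition on $x^0$ in (23). By Lemma 2, the first term has $L^2$ norm at most $\sqrt{1+\kappa}\,(1+C\sigma^{1/4})\,\sigma M$. By (6), the second has norm at most $C\sigma^{5/4}M$. For the third, condition also on $x^1$ and apply (6) to $\delta^2$ and then to $\delta^1$. Its norm is at most $C\sigma^2M$. The triangle inequality completes the proof. ∎

## Appendix F: Proofs for Section III-E

### A. Proof of Corollary 1

Let $p$ be an interior deployment, and let $u$ vanish at the anchors. Apply the information inequality, in the direction $u$, to the unbiased statistic $\sum_e\nabla_eu\cdot\hat x_e$. With (6), this gives the first inequality in
$$c\|\nabla u\|^2\le\sigma^2\,u^{\sf T}Ju\le C\|\nabla u\|^2.\tag{24}$$
The second is immediate from (1).

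Within $\mathcal N$, each link direction changes by at most $C\sigma^{1/2}$. By (24), $J(p')$ lies between $(1-C\sigma^{1/2})J(p)$ and $(1+C\sigma^{1/2})J(p)$. The upper bound now follows from Theorem 1.

For the lower bound, take no later paths. Let $a_1,\dots,a_d$ be orthonormal eigenvectors of the $k$th block of $J^{-1}$, with eigenvalues $\Lambda_i$, and extend them by zero. Consider the deployments
$$p'=p+\sum_it_iJ^{-1}a_i,\qquad|t_i|\le\sigma^{-1/3}\Lambda_i^{-1/2}.$$
By (24), they lie in $\mathcal N$ when $\sigma$ is small. We have $a_i\cdot(p'-p)=\Lambda_it_i$, and the Fisher information for $t_i$ is at most $(1+C\sigma^{1/2})\Lambda_i$.

Give the $t_i$ independent cosine-squared priors, which have Fisher information $\pi^2\sigma^{2/3}\Lambda_i$. The van Trees inequality [23] bounds the Bayes risk for $t_i$ below by the reciprocal of the sum of these two informations. The Bayes risk for $p'_k$ is thus at least $(1-C\sigma^{1/2})\sum_i\Lambda_i$, and $\sum_i\Lambda_i=\mathcal P(p_k)$. ∎

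### B. Proof of Proposition 4

In a Gaussian shift model with a finite-dimensional shift, the mean of a statistic of finite variance is an entire function of the shift.

In case 1, the mean of the estimator is therefore $f(\tau(p))$ with $f$ entire. The configurations of the agents in which no two nodes coincide form a connected open set, and $\tau(p)$ is real analytic on it. If $f(\tau(p))=p_k$ on a nonempty open subset, this identity holds on the whole set. Place all neighbors of $k$ on a hyperplane, and place $k$ at a generic point off it. Reflecting $p_k$ in the hyperplane changes $p_k$ but no link length, which is a contradiction.

In case 2, take no later paths. For each deployment, the mean is entire in the vector of gains and equals $p_k$ on an open set of gains. It therefore equals $p_k$ when all gains are zero. The law of the observations then does not depend on the deployment, which is again a contradiction. ∎

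## Appendix G: Proof of the Scaling Laws

### A. Proof of Corollary 2

By (24), $\mathcal P(p_k)$ is comparable to $\sigma^2$ times the effective resistance between $k$ and the set of anchors, with unit conductances. The graph has bounded degree and is roughly isometric to $\mathbb Z^d$. The resistance to the nearest anchor is therefore $O(\log(1+\ell))$ for $d=2$ and $O(1)$ for $d=3$ [24, Ch. 2]. A logarithmic cutoff function about $p_k$ gives the matching lower bound for $d=2$, and the indicator of $k$ gives it for $d=3$. Now apply Theorem 1 and the information inequality. ∎

### B. Proof of Theorem 2

Run the construction of Section III-C on $D_{\lfloor n/3\rfloor}$ with $o=k$. As the boundary value $g_j$, use the position of an anchor nearest to $j$ in hops. For large $n$ this involves only $\mathcal G_n$, and $|g_j-p_j|\le R\ell_n$.

By linearity, $\hat x=\hat x'+\hat x''$, where the two terms correspond to the boundary values $p$ and $g-p$. The first term satisfies (6).

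Let $h$ be the $w$-harmonic extension of a coordinate of $g-p$. The maximum principle gives $|h|\le R\ell_n$. The weighted graph has bounded degree and conductances in $[w_-,w_+]$, and it satisfies volume doubling and the Poincaré inequality (14). On such a graph, a function that is harmonic in a ball of radius $r$ has increments at most $Cr^{-c}\sup|h|$ across the links of the concentric ball of radius $r/2$ [25]. Hence $|\nabla_fh|\le C\ell_nn^{-c}$ within $n/7$ hops of $k$, and $|\nabla_fh|\le C\ell_n$ everywhere.

Let $\mathcal W=\mathcal G_{\lceil\log n\rceil}$. By (4),
$$\sum_{e\in\mathcal W}\mathbb E|\hat x_e''|^2\le C(\log n)^d\,\ell_n^2\,n^{-c}\longrightarrow0.$$
For large $n$, the estimate $\hat x$ thus satisfies the inequality in (6) on $\mathcal W$, with the constant doubled. Apply Proposition 3 on $\mathcal W$ to three independent runs, with $\kappa=\varepsilon/2$. The SPEB in $\mathcal W$ tends to $\mathcal P_\infty(p_k)$, which gives the bound on the mean squared error.

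This limit is finite, by trilateration between $k$ and $d+1$ affinely independent anchors. The coefficients $B$ and $F$ in (23) are therefore bounded in mean square as $n\to\infty$. Since $\|\mathbb E\delta^i\|\to0$ on $\mathcal W$, identity (23) shows that the bias tends to zero. ∎

## References

[1] Y. Shen, H. Wymeersch, and M. Z. Win, "Fundamental limits of wideband localization—Part II: Cooperative networks," *IEEE Trans. Inf. Theory*, vol. 56, no. 10, 2010.

[2] Y. Shen and M. Z. Win, "Fundamental limits of wideband localization—Part I: A general framework," *IEEE Trans. Inf. Theory*, vol. 56, no. 10, 2010.

[3] M. Z. Win, Y. Shen, and W. Dai, "A theoretical foundation of network localization and navigation," *Proc. IEEE*, vol. 106, 2018.

[4] Y. Xiong, N. Wu, Y. Shen, and M. Z. Win, "Cooperative localization in massive networks," *IEEE Trans. Inf. Theory*, vol. 68, no. 2, 2022.

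[5] P. Barooah and J. P. Hespanha, "Error scaling laws for linear optimal estimation from relative measurements," arXiv:0904.2863.

[6] G. Zeng *et al.*, "Global and asymptotically efficient localization from range measurements," arXiv:2203.16951.

[7] A. Javanmard and A. Montanari, "Localization from incomplete noisy distance measurements," *Found. Comput. Math.*, vol. 13, 2013.

[8] K. Dubin, C. Gorski, and M. Michelen, "The geometry of the giant component of random geometric graphs," arXiv:2606.01627.

[9] J. Neyman and E. L. Scott, "Consistent estimates based on partially consistent observations," *Econometrica*, vol. 16, 1948.

[10] W. T. Tutte, "How to draw a graph," *Proc. London Math. Soc.*, vol. 13, 1963.

[11] U. A. Khan, S. Kar, and J. M. F. Moura, "Distributed sensor localization in random environments using minimal number of anchor nodes," *IEEE Trans. Signal Process.*, vol. 57, 2009.

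[12] N. H. Christ, R. Friedberg, and T. D. Lee, "Weights of links and plaquettes in a random lattice," *Nucl. Phys. B*, vol. 210, 1982.

[13] P. Lloyd, "Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: Non-existence of localized states," *J. Phys. C*, vol. 2, 1969.

[14] L. A. Stefanski, "Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models," *Comm. Statist. Theory Methods*, vol. 18, 1989.

[15] M. S. Keane and G. L. O'Brien, "A Bernoulli factory," *ACM Trans. Model. Comput. Simul.*, vol. 4, 1994.

[16] A. Gloria and F. Otto, "An optimal variance estimate in stochastic homogenization of discrete elliptic equations," *Ann. Probab.*, vol. 39, 2011.

[17] M. Duerinckx and F. Otto, "Higher-order pathwise theory of fluctuations in stochastic homogenization," arXiv:1903.02329.

[18] M. Josien and F. Otto, "The annealed Calderón–Zygmund estimate as convenient tool in quantitative stochastic homogenization," arXiv:2005.08811.

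[19] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.*, vol. 28, 1975.

[20] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*. Princeton Univ. Press, 1983.

[21] A. Benedek and R. Panzone, "The spaces $L^p$, with mixed norm," *Duke Math. J.*, vol. 28, 1961.

[22] S. Boucheron, O. Bousquet, G. Lugosi, and P. Massart, "Moment inequalities for functions of independent random variables," *Ann. Probab.*, vol. 33, 2005.

[23] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: A Bayesian Cramér–Rao bound," *Bernoulli*, vol. 1, 1995.

[24] R. Lyons and Y. Peres, *Probability on Trees and Networks*. Cambridge Univ. Press, 2016.

[25] T. Delmotte, "Parabolic Harnack inequality and estimates of Markov chains on graphs," *Rev. Mat. Iberoamericana*, vol. 15, 1999.
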